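\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\rad}{rad}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\begin{document}

\title[Tails of cubic $L$-functions at $s=1$]{The Tails of Cubic $L$-functions at $s=1$ down to Polynomially Small Probabilities}
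\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the distribution of $|L(1,\chi)|$, over cubic characters of conductor at most $X$, with that of a random Euler product. The proportions of large and of small values are shown to have the order of magnitude given by the model, up to a bounded distance from the conjectured extreme values. Under GRH this holds down to the probabilities $X^{-1/4}$ and $X^{-1/6}$ respectively. The recently obtained zero-free half-plane $\re(s)>7/8$ gives $X^{-1/16}$ and $X^{-1/24}$ with no hypothesis. This improves the range and the precision of the theorems of Darbar, David, Lal\'in and Lumley. We also obtain the distribution that they predicted for characters of any odd prime order.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the frequency of very large and very small values of
\[
L(1,\chi)=\sum_{n=1}^\infty\frac{\chi(n)}{n},
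\]
where $\chi$ runs over the set $\cF_3(X)$ of primitive cubic Dirichlet characters whose conductor is at most $X$ and coprime to $3$. Such frequencies are expected to agree with those of a random Euler product until they drop to about $1/X$, and the problem is to prove this as far into the tails as possible. We write $\log_j$ for the $j$th iterate of the logarithm and $\gamma$ for Euler's constant.

For quadratic characters, Littlewood \cite{Lit} determined the extreme values up to a factor $2$ under the Generalized Riemann Hypothesis (GRH), and Montgomery and Vaughan \cite{MV} made conjectures on their frequency. Granville and Soundararajan \cite{GS} estimated the proportion of values exceeding $e^\gamma\tau$ for $\tau$ almost as large as $\log_2X+\log_4X$, and under GRH almost as large as $\log_2X+\log_3X$. The cubic family was treated by Darbar, David, Lal\'in and Lumley \cite{DDLL}, who found that its two tails decay at different rates.

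We recall their model for a general odd prime $\ell$. Let $\mu_\ell$ be the group generated by $\omega_\ell=e^{2\pi i/\ell}$. Put $\alpha_p=p/(p+\ell-1)$ if $p\equiv1\pmod\ell$ and $\alpha_p=1$ otherwise. Let the $\X(p)$ be independent, with
\[
\PP(\X(p)=0)=1-\alpha_p,\qquad \PP(\X(p)=\xi)=\alpha_p/\ell\quad(\xi\in\mu_\ell).
\]
Extend $\X$ completely multiplicatively, and let $L(1,\X)=\prod_p(1-\X(p)/p)^{-1}$, which converges almost surely. For $\ell=3$, with $\PP_X$ the uniform measure on $\cF_3(X)$, set
\[
\phi_X(\tau)=\PP_X\big(|L(1,\chi)|>e^\gamma\tau\big),\qquad
\psi_X(\tau)=\PP_X\Big(|L(1,\chi)|<\Big(\frac{\zeta(3)}{e^\gamma}\Big)^{1/2}\frac1\tau\Big),
\]
and let $\Phi(\tau)$ and $\Psi(\tau)$ be the corresponding probabilities for $L(1,\X)$. By \cite[Theorem 1.2]{DDLL}, for large $\tau$,
\begin{equation}\label{eq:model3}
\Phi(\tau)=\exp\Big(-\frac{2e^{\tau-C_{\max}}}{\tau}\big(1+O(\tau^{-1})\big)\Big),\quad
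\Psi(\tau)=\exp\Big(-\frac{e^{\tau^2-C_{\min}}}{\tau^2}\big(1+O(\tau^{-1})\big)\Big),
\end{equation}
where $C_{\max}=0.98727\ldots$ and $C_{\min}=1.40459\ldots$.

Theorem 1.3 of \cite{DDLL} gives the same formulas for $\phi_X$ and $\psi_X$, with error $O(\tau^{-1/2})$ in the exponent, when $\tau$ (respectively $\tau^2$) is at most $\log_2X-\log_3X-\log_4X-2$. Under GRH, their Theorem 1.4 reaches
\[
\tau\le\log_2X+\log_3X-\log_2A-37+C_{\max}+o(1),
\]
and similarly for $\psi_X$, at the price of a further error $O(1/A)$ in the exponent. These results concern the logarithms of the proportions, and are asymptotic formulas only for proportions of size $X^{-o(1)}$.

We determine the order of magnitude of the proportions themselves, down to an explicit power of $X$. Call $\Theta\in[\frac12,1)$ \emph{admissible for $\ell$} if no $L$-function of a finite-order Hecke character of $\Q(\omega_\ell)$ vanishes in $\re(s)>\Theta$. GRH asserts that $\frac12$ is admissible. The quasi-Riemann hypothesis, proved in the preprint \cite{OAI}, states that $\frac78$ is admissible for $\ell=3$. Proofs of the Riemann hypothesis for all Dedekind zeta functions, which would make $\frac12$ admissible, have since been announced (see \cite{ERH}). We do not rely on them, and we keep $\Theta$ as a parameter.

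\begin{thm}\label{thm:cubic}
Let $\Theta$ be admissible for $\ell=3$ and let $X$ be large. Uniformly for $\tau>0$ such that $\Phi(\tau)\ge X^{-(1-\Theta)/2}$, we have
\[
\phi_X(\tau)\asymp\Phi(\tau)\qquad\text{and}\qquad
\phi_X(\tau)=\Phi(\tau)\Big(1+O\Big(\frac{e^{\tau}}{\log X\log_2X}\Big)\Big).
\]
Uniformly for $\tau>0$ such that $\Psi(\tau)\ge X^{-(1-\Theta)/3}$, we have
\[
\psi_X(\tau)\asymp\Psi(\tau)\qquad\text{and}\qquad
\psi_X(\tau)=\Psi(\tau)\Big(1+O\Big(\frac{e^{\tau^2}}{\log X\log_2X}\Big)\Big).
\]
The two ranges contain, respectively,
\[
\tau\le\log_2X+\log_3X-c_1\qquad\text{and}\qquad\tau^2\le\log_2X+\log_3X-c_2,
\]
where $(c_1,c_2)=(2.48,\,1.78)$ for the unconditional value $\Theta=\frac78$, and $(c_1,c_2)=(1.10,\,0.39)$ under GRH.
\end{thm}

In particular \eqref{eq:model3} holds for $\phi_X$ and $\psi_X$, with the same error term, for all large $\tau$ in these ranges. This gives the exact exponent in the number of characters with nearly extreme values.

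\begin{cor}\label{cor:count}
For fixed $c\le-c_1$, the number of $\chi\in\cF_3(X)$ with
\[
|L(1,\chi)|>e^\gamma(\log_2X+\log_3X+c)
\]
is $X^{1-2e^{c-C_{\max}}+o(1)}$. For fixed $c\le-c_2$, the number with
\[
|L(1,\chi)|<\Big(\frac{\zeta(3)}{e^\gamma(\log_2X+\log_3X+c)}\Big)^{1/2}
\]
is $X^{1-e^{c-C_{\min}}+o(1)}$.
\end{cor}

The $\Omega$-results of \cite[Theorem 1.5]{DDLL} produce, under GRH, $\gg X^{1/2}$ characters of prime conductor in each tail with $c=-\log(2\log3)+o(1)=-0.787\ldots+o(1)$. Lamzouri \cite{Lam} obtained large values of this size unconditionally. For small values, Corollary \ref{cor:count} under GRH goes past that level, with more than $X^{5/6}$ characters at $c=-0.39$.

The closest results that we know are for quadratic characters under GRH. Dong and Wang \cite{DW} obtained a comparison of the form in Theorem \ref{thm:cubic} for $\tau\le\log_2X+\log_3X-12$. For prime conductors, Dong, Feng and Wang \cite{DFW} replaced $12$ by $5/2$, which corresponds to the probability $X^{-0.036\ldots}$. The corresponding probability in Theorem \ref{thm:cubic} is $X^{-1/4}$.

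We do not reach the whole range. Conjecture 1.6 of \cite{DDLL} places the extreme values at $c=C_{\max}-\log2$ and $c=C_{\min}$. Under GRH, Theorem \ref{thm:cubic} stops short of these by $\log4$ and $\log 6$, and the conjecture remains open. Also, we obtain $\phi_X(\tau)\sim\Phi(\tau)$ only when $\log_2X+\log_3X-\tau\to\infty$, and similarly for $\psi_X$.

\subsection{Characters of any odd prime order $\ell$}

Theorem \ref{thm:cubic} comes from a sharper statement about the set $\cF_\ell(X)$ of primitive characters of order $\ell$ with conductor at most $X$ and coprime to $\ell$. From now on $\PP_X$ and $\E_X$ refer to the uniform measure on this set. By a preprint of Liu \cite{Liu}, which builds on \cite{OAI} and on work of Cureton and Thorner, $\frac78$ is admissible for every $\ell$.

Put $a_+=2$, $a_-=2\cos(\pi/\ell)$ and
\[
C_\ell=\prod_p\Big(1-\frac1p\Big)^{-a_-/2}\Big(1+\frac{a_-}p+\frac1{p^2}\Big)^{-1/2}.
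\]
For $T>0$ let
\[
P_X^+(T)=\PP_X\big(|L(1,\chi)|>e^\gamma T\big),\qquad
P_X^-(T)=\PP_X\big(|L(1,\chi)|<C_\ell(e^\gamma T)^{-\cos(\pi/\ell)}\big),
\]
and let $P^\pm(T)$ be the corresponding probabilities for $L(1,\X)$. Define
\begin{equation}\label{eq:C}
g_\pm(t)=\log\Big(\frac1\ell\sum_{\xi\in\mu_\ell}e^{\pm2t\re\xi}\Big)-a_\pm t\,\one_{t\ge1},\qquad
C_\pm=1+\frac1{a_\pm}\int_0^\infty g_\pm(t)\frac{dt}{t^2}.
\end{equation}
For $\ell=3$ we have $\phi_X(\tau)=P_X^+(\tau)$ and $\psi_X(\tau)=P_X^-(\tau^2)$. Moreover $C_+=C_{\max}$ and $C_-=C_{\min}$ by \cite[\S4.2]{DDLL}.

\begin{thm}\label{thm:model}
For large $T$,
\[
P^\pm(T)=\exp\Big(-\frac{a_\pm e^{T-C_\pm}}{T}\big(1+O(T^{-1})\big)\Big).
\]
\end{thm}

Our range is expressed through entropies. For $w\in\CC$ write
\[
e^{w\re\xi}=\sum_{j=1}^\ell\beta_j(w)\xi^j\quad(\xi\in\mu_\ell),\qquad
\pi_j(w)=\frac{|\beta_j(w)|^2}{\sum_i|\beta_i(w)|^2}.
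\]
For $0\le\lambda\le1$ put $E_\lambda(w)=(1+\lambda)\log\sum_j\pi_j(w)^{1/(1+\lambda)}$, and define
\begin{equation}\label{eq:DH}
\cD_\lambda(w)=\int_0^\infty E_\lambda(wt)\frac{dt}{t^2},\qquad
\cH(w)=\int_0^\infty\sum_j\pi_j(wt)\log\frac1{\pi_j(wt)}\,\frac{dt}{t^2}.
\end{equation}
Finally, let
\begin{equation}\label{eq:Lambda}
D_\pm(\lambda)=\frac{\cD_\lambda(\pm1)}{a_\pm},\qquad H_\pm=\frac{\cH(\pm1)}{a_\pm},\qquad
\Lambda_\pm=\sup_{0<\lambda\le1}\frac{1-e^{-D_\pm(\lambda)}}{\lambda}.
\end{equation}
We will see that $D_\pm(1)=\infty$ and $\max(1,H_\pm)\le\Lambda_\pm<\infty$.

\begin{thm}\label{thm:general}
Let $\Theta$ be admissible for $\ell$, fix a small $\epsilon>0$, and let $X$ be large. For either sign and $T>0$ put
\[
\theta=\frac{a_\pm e^{T-C_\pm}}{\log X\log_2X}.
\]
The following estimates hold uniformly in $T$.
\begin{enumerate}
\item[(i)] If $\Lambda_\pm\theta\le1-\Theta-\epsilon$, then $P_X^\pm(T)\asymp P^\pm(T)$ and $P_X^\pm(T)=P^\pm(T)(1+O(\theta))$.
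\item[(ii)] If $H_\pm\theta\le1-\Theta-\epsilon$, then $P_X^\pm(T)\gg P^\pm(T)$.
\item[(iii)] If $\theta\le1/\epsilon$, then $P_X^\pm(T)\le X^{-I+o(1)}$, where
$I=\min_{0\le\lambda\le1}\big((1-\Theta)\lambda+\theta e^{-D_\pm(\lambda)}\big)$.
\end{enumerate}
\end{thm}

With $T=\tau^{1/\cos(\pi/\ell)}$, Theorems \ref{thm:model} and \ref{thm:general}(i) give the lower tail predicted in \cite[\S1.1]{DDLL}, and identify the constant there as $C_--\log a_-$.

The proof is based on complex moments, as in \cite{GS,DDLL}. We write $|L(1,\chi)|^{2z}$ as a square. Although the expansion of the square root in character values is very long, its mean square is carried by a set of terms whose size is governed by $\cH$. Truncation by entropy was used by Dong, Yang, Zhao and Zhou \cite{DYZZ} to build resonators, which give lower bounds for counts of extreme values in other families. The binary form of this entropy also appears in the coding bound of \cite{MRRW}. For upper bounds and asymptotic formulas one must in addition control the discarded terms on the family itself, where they are too numerous to be averaged. Our new tool for this is Lemma \ref{lem:key}, which assigns to each character its own interpolation exponent between the $1$-norm and the $2$-norm of the coefficients.

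\subsection{Organization of the paper}
Section \ref{sec:average} contains all the arithmetic input. In Section \ref{sec:moments} we compute complex moments of order up to an explicit multiple of $\log X\log_2X$. Section \ref{sec:model} treats the random model and proves Theorem \ref{thm:model}. Theorem \ref{thm:general} is proved in Section \ref{sec:extreme}, and Theorem \ref{thm:cubic} is deduced in Section \ref{sec:cubic}.

\section{Averages over the character family}\label{sec:average}

We fix $\ell$ and an admissible $\Theta$. Implied constants may depend on these and on any parameter declared to be fixed. Unless stated otherwise, $o(1)$ refers to $X\to\infty$ and is uniform in the remaining variables. We put
\[
Y=\log X\log_2X,\qquad y=(\log X)\exp\big(\sqrt{\log_2X}\big),\qquad
k=\Big\lceil\frac{\log X}{\sqrt{\log_2X}}\Big\rceil .
\]
We write $s_p$ for $-2\log|1-\chi(p)/p|$ or for $-2\log|1-\X(p)/p|$, according to context. As usual $\omega(n)$ is the number of primes dividing $n$, and $\rad(n)$ is their product.

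\begin{lem}\label{lem:char}
Fix $\epsilon>0$. Let $d$ be square-free and let $n\ge1$ be coprime to $d$, with $\log\rad(dn)\le3y$. Then
\[
\E_X\big[\one_{d\mid\cond(\chi)}\,\chi(n)\big]
=\E\Big[\X(n)\prod_{p\mid d}\one_{\X(p)=0}\Big]+O\big(\ell^{\omega(d)}d^{-1/2}X^{\Theta-1+\epsilon}\big).
\]
\end{lem}

\begin{proof}
We may assume that $\epsilon$ is small. Both expectations vanish unless every prime factor of $d$ is $1$ modulo $\ell$. If $d>X$, the left side is zero and the main term is at most $\ell^{\omega(d)}/d$, which is acceptable since $\Theta\ge\frac12$. So suppose that $d\le X$ and that its prime factors are $1$ modulo $\ell$.

Let $\psi$ be the primitive Hecke character of $K=\Q(\omega_\ell)$ with $\psi(\mathfrak p)=(\frac n{\mathfrak p})_\ell$ for $\mathfrak p\nmid\ell n$. Its conductor has norm $\ll\rad(n)^{\ell-1}$. It is trivial exactly when $n$ is an $\ell$th power in $K$, or equivalently in $\Z$. The characters of order $\ell$ modulo a prime $p\equiv1\pmod\ell$ are the symbols $(\frac\cdot{\mathfrak p})_\ell$ with $\mathfrak p\mid p$. Put $t_p=\sum_{\mathfrak p\mid p}\psi(\mathfrak p)$. Summing over the whole family, with the trivial character included if $d=1$, we get
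\[
\sum_{d\mid\cond(\chi)}\frac{\chi(n)}{\cond(\chi)^s}
=\prod_{p\mid d}\frac{t_p}{p^s}\prod_{\substack{p\equiv1\ (\mathrm{mod}\ \ell)\\p\nmid dn}}\Big(1+\frac{t_p}{p^s}\Big)=L(s,\psi)G(s).
\]
A prime of $K$ above $p\not\equiv0,1\pmod\ell$ has norm at least $p^2$. Hence $G$ is holomorphic for $\re(s)>\frac12$. For $\re(s)\ge\frac12+\epsilon$ it satisfies
\[
G(s)\ll\ell^{\omega(d)}d^{-1/2}\prod_{p\mid dn}\big(1+O(p^{-1/2})\big)\ll\ell^{\omega(d)}d^{-1/2}e^{O(\sqrt y)},
\]
and $e^{O(\sqrt y)}=X^{o(1)}$.

We bound $L(s,\psi)$ by Littlewood's argument (compare \cite[Theorem 14.2]{Tit}). Let $L^*(s)=L(s,\psi)$, multiplied by $(s-1)/(s+1)$ if $\psi$ is trivial, and let $|t|\le X$. In the disc $|s-2-it|<2-\Theta$ the function $\log L^*$ is holomorphic, and its real part is at most $O(y)$ by the convexity bound. By the Borel--Carath\'eodory theorem, $\log L^*\ll y$ on the concentric circle of radius $2-\Theta-\epsilon/2$. Also $\log L^*\ll1$ on the circle of radius $\frac12$. Hadamard's three circles theorem now gives $c=c(\epsilon)>0$ such that
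\[
\log L^*(\sigma+it)\ll y^{1-c}=o(\log X)\qquad(\Theta+\epsilon\le\sigma\le2).
\]

Apply Perron's formula with height $X$. The $m$th coefficient of our series is at most $\ell^{\omega(m)}$ in modulus, so the truncation error is $\ll X^\epsilon\le d^{-1/2}X^{\Theta+\epsilon}$. Move the contour to $\re(s)=\Theta+\epsilon$. The sum over $\cF_\ell(X)$ is then the residue at $s=1$ plus $O(\ell^{\omega(d)}d^{-1/2}X^{\Theta+2\epsilon})$. For $d=n=1$ this gives $|\cF_\ell(X)|=K_\ell X+O(X^{\Theta+2\epsilon})$ with $K_\ell>0$. In general the residue is zero unless $n$ is an $\ell$th power, in which case it is
\[
K_\ell X\prod_{p\mid d}(1-\alpha_p)\prod_{p\mid n}\alpha_p.
\]
In both cases it equals $K_\ell X$ times the model expectation. We divide by $|\cF_\ell(X)|$ and rename $\epsilon$.
\end{proof}

\begin{lem}\label{lem:short}
For fixed $A>0$ there is $B\ge A+3$ such that, with $y_1=(\log X)^B$, every $\chi\in\cF_\ell(X)$ satisfies
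\[
2\log|L(1,\chi)|=\sum_{p\le y_1}s_p+O\big((\log X)^{-A-2}\big).
\]
\end{lem}

\begin{proof}
The Hecke $L$-function of $\chi\circ N_{K/\Q}$ is $L(s,\chi)$ times a product of entire Dirichlet $L$-functions. Thus $L(s,\chi)\neq0$ for $\re(s)>\Theta$, and the explicit formula gives $\sum_{p\le x}\chi(p)\log p\ll x^\Theta\log^2(xX)$. By partial summation, $\sum_{p>y_1}s_p\ll y_1^{\Theta-1}\log^2X$.
\end{proof}

We now put Lemma \ref{lem:char} in the form in which it will be used. The functions
\[
e_{p,0}(\xi)=\ell^{-1/2}p^{1/4}\one_{\xi=0},\qquad e_{p,j}(\xi)=\xi^j\quad(1\le j\le\ell)
\]
form a basis of the functions on $\{0\}\cup\mu_\ell$, and complex conjugation permutes them. A \emph{short function} is a function of variables $\xi_p\in\{0\}\cup\mu_\ell$ indexed by the primes $p\le y$. It can be evaluated at $\xi_p=\chi(p)$ or at $\xi_p=\X(p)$. It has a unique expansion in the products $e_{\mathbf j}=\prod_{p\le y}e_{p,j_p}(\xi_p)$, and we write $\|F\|_q$ for the $q$-norm of its coefficients. These norms are multiplicative for functions of disjoint sets of variables. In the model the $e_{\mathbf j}$ are orthogonal with $\E|e_{\mathbf j}|^2\le1$, so
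\begin{equation}\label{eq:parseval}
\E|F|^2\le\|F\|_2^2.
\end{equation}

A \emph{multiplier} is a finite sum $Q=\sum_nc_n\chi(n)$ with $\sum|c_n|\le X^{1/\log_3X}$, in which each $n$ has at most $2k$ distinct prime factors, all lying in $(y,y_1]$. It too can be evaluated at $\X$, and $|Q|\le X^{o(1)}$ always.

\begin{prop}\label{prop:orth}
Fix $\delta<1-\Theta$. For short functions $F,G$ and a multiplier $Q$,
\[
\E_X[FGQ]=\E[FG]\,\E[Q]+O\big(X^{-\delta}\|F\|_1\|G\|_1\big).
\]
\end{prop}

\begin{proof}
A product $e_{\mathbf i}e_{\mathbf j}$ vanishes identically unless $\mathbf i$ and $\mathbf j$ have their zero entries at the same primes. In that case let $d$ be the product of those primes. Multiplying $e_{\mathbf i}e_{\mathbf j}$ by a character value occurring in $Q$ gives $\ell^{-\omega(d)}d^{1/2}\one_{d\mid\cond(\chi)}\chi(n)$, where $(n,d)=1$ and
\[
\log\rad(dn)\le\sum_{p\le y}\log p+2k\log y_1\le3y.
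\]
We apply Lemma \ref{lem:char} to each term, and use that $FG$ and $Q$ are independent in the model.
\end{proof}

\section{Complex moments of $L(1,\chi)$}\label{sec:moments}

Let $M(z)=\E|L(1,\X)|^{2z}=\prod_p\E e^{zs_p}$. This section is devoted to the following theorem.

\begin{thm}\label{thm:moments}
Fix $A>0$ and a nonempty compact set $\cK\subset\{w\in\CC:\cH(w)<1-\Theta\}$. There are $c>0$ and sets $\cG\subset\cF_\ell(X)$, with $\PP_X(\chi\notin\cG)\ll X^{-c}$, such that uniformly for $z/Y\in\cK$,
\[
\E_X\big[\one_{\cG}\,|L(1,\chi)|^{2z}\big]=M(z)+O\Big(\frac{M(\re z)}{(\log X)^A}\Big).
\]
\end{thm}

For comparison, \cite[Theorem 3.1]{DDLL} has no exceptional set but requires $|z|\le\log X/(16\log_2X\log_3X)$. For quadratic characters under GRH, \cite[Proposition 2.1]{DW} has an exceptional set and allows exponents of modulus up to $Y/50000$.

We first record some properties of the integrals \eqref{eq:DH}. We have $0\le E_\lambda\le\log\ell$. Since $\pi_j(w)\ll|w|^2$ for $j\ne\ell$, we also have $E_\lambda(w)\ll|w|^{2/(1+\lambda)}$. Thus $\cD_\lambda(w)$ is finite and continuous for $\lambda<1$. The quotient $E_\lambda/\lambda$ is the R\'enyi entropy of order $1/(1+\lambda)$ of the vector $(\pi_j)$, so it decreases to the Shannon entropy as $\lambda\downarrow0$. Hence $\cH$ is continuous by dominated convergence, and Dini's theorem gives
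\begin{equation}\label{eq:dini}
\cD_\lambda(w)/\lambda\longrightarrow\cH(w)\quad\text{as }\lambda\downarrow0,\text{ uniformly on compact sets.}
\end{equation}
For $x\ge0$ we have $\cD_\lambda(xw)=x\cD_\lambda(w)$ and $\cH(xw)=x\cH(w)$. Finally $\beta_1(t)\sim t/2$ as $t\to0$, so $E_1(t)\asymp|t|$ near $0$. By monotone convergence $D_\pm(\lambda)\to D_\pm(1)=\infty$ as $\lambda\uparrow1$. It follows that $\max(1,H_\pm)\le\Lambda_\pm<\infty$.

Since $s_p\ll1/p$ and $\E s_p\ll1/p^2$, we have
\begin{equation}\label{eq:largep}
\E e^{zs_p}=1+O\big((|z|+|z|^2)/p^2\big)\qquad(p\ge|z|).
\end{equation}
We will work with the short functions
\[
F_z=\prod_{p\le y}|1-\xi_p/p|^{-z}.
\]

\begin{lem}\label{lem:norms}
We have $\|F_0\|_1\le X^{o(1)}$. For fixed $R>0$ and $\lambda_1<1$, uniformly for $|z|\le RY$ and $0\le\lambda\le\lambda_1$,
\[
\|F_z\|_{2/(1+\lambda)}^2\le M(\re z)\,X^{\cD_\lambda(z/Y)+o(1)}.
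\]
\end{lem}

\begin{proof}
Let $q=2/(1+\lambda)$ and $r=\re z$. In the factor of $F_z$ at $p$, the coefficient of $e_{p,0}$ is $\ell^{1/2}p^{-1/4}$. Since $\sum_{p\le y}p^{-1/4}=o(\log X)$, the first claim follows. The vector $v_p$ of the other $\ell$ coefficients satisfies
\[
\|v_p\|_q^2\ge\|v_p\|_2^2=\frac1\ell\sum_{\xi\in\mu_\ell}|1-\xi/p|^{-2r}\ge\frac1\ell,
\qquad \E e^{rs_p}\ge\alpha_p\|v_p\|_2^2 .
\]
By \eqref{eq:largep} and $Y^2/y=o(\log X)$, the primes above $y$ contribute a factor $X^{o(1)}$ to $M(r)$. Therefore
\[
\log\frac{\|F_z\|_q^2}{M(r)}\le\sum_{p\le y}\log\frac{\|v_p\|_q^2}{\|v_p\|_2^2}+o(\log X).
\]

Fix a large $J$. Each summand is at most $\log\ell$, so the primes $p\le Y/J$ contribute $O(J^{-1}\log X)$. For $p>Y/J$ we have $|1-\xi/p|^{-z}=e^{(z/p)\re\xi}+O_J(1/p)$, so the summand is $E_\lambda(z/p)+O_J(1/p)$. These error terms add up to $o(\log X)$. The bound $E_\lambda(w)\ll|w|^q$ gives $\sum_{p>JY}E_\lambda(z/p)\ll J^{1-q}\log X$. By the prime number theorem, uniform continuity and $Y/\log Y\sim\log X$,
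\[
\sum_{Y/J<p\le JY}E_\lambda(z/p)=\Big(\int_{1/J}^JE_\lambda\Big(\frac{zt}Y\Big)\frac{dt}{t^2}+o(1)\Big)\log X.
\]
Since $q\ge2/(1+\lambda_1)>1$ and $J$ is arbitrary, the lemma follows.
\end{proof}

The next lemma is the main step. For a short function $f$, let $N(f)$ be the number of its nonzero coefficients. Proposition \ref{prop:orth} evaluates $\E_X|f|^2$ only when $N(f)$ is below $X^{1-\Theta}$. The lemma bounds a large collection of functions, of all lengths, by a single weight of small mean. The exchange argument in its proof is a simple case of the Shapley--Folkman principle from convex optimization.

\begin{lem}\label{lem:key}
Let $N=X^\delta$, where $0<\delta<1-\Theta$ is fixed, and let $\cZ\subset\CC$ be a nonempty set with $(\log X)^{O(1)}$ elements. There are a family $\cA$ of $X^{o(1)}$ short functions $f$ with $\|f\|_2=1$, and maps $W:\cF_\ell(X)\to(0,\infty)$ and $\lambda:\cF_\ell(X)\to[0,1]$, with the following properties.
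\begin{enumerate}
\item[(a)] For each $z\in\cZ$ we can write $F_z=\sum_{f\in\cA}c_z(f)f$, where
\[
|c_z(f)|^2\le N(f)^{-\lambda}\|F_z\|_{2/(1+\lambda)}^2\qquad\text{for every }\lambda\in[0,1].
\]
\item[(b)] $|f(\chi)|^2\le W(\chi)\,(N(f)/N)^{\lambda(\chi)}$ for all $f\in\cA$ and $\chi\in\cF_\ell(X)$.
\item[(c)] $\E_XW\le X^{o(1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Divide the primes up to $y$ into $m\le(\log X)^{1/2+o(1)}$ blocks of at most $\sqrt{\log X}$ primes each. A function of the variables in one block has at most $\Delta=(\ell+1)^{\sqrt{\log X}}=X^{o(1)}$ coefficients.

Let $F_{z,b}$ be the factor of $F_z$ belonging to the block $b$. List its nonzero terms in decreasing order of the moduli of their coefficients. Cut the list into pieces, the $i$th piece consisting of the terms with rank in $[2^i,2^{i+1})$, for $i\ge0$. If this piece has $n$ terms, then $n\le2^i$, so each of its coefficients has modulus at most $n^{-1/q}\|F_{z,b}\|_q$ for every $q\ge 1$. With $q=2/(1+\lambda)$, the square of its $2$-norm is therefore at most
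\begin{equation}\label{eq:piece}
n^{1-2/q}\|F_{z,b}\|_q^2=n^{-\lambda}\|F_{z,b}\|_q^2.
\end{equation}
Let $\cA_b$ consist of all these pieces, for all $z\in\cZ$, each divided by its $2$-norm. Let $\cA$ be the family of all products $f=\prod_bf_b$ with $f_b\in\cA_b$. Then $|\cA|\le\exp(O(m\log_2X))=X^{o(1)}$ and $N(f)=\prod_bN(f_b)$. Multiplying out the decompositions of the $F_{z,b}$ and using \eqref{eq:piece} gives (a).

Now fix $\chi$. Since $F_z(\chi)\neq0$, some $f\in\cA$ does not vanish at $\chi$. The function
\[
\lambda\longmapsto\max_{f\in\cA}\ \log\Big(|f(\chi)|^2\Big(\frac N{N(f)}\Big)^\lambda\Big)
\]
is thus finite, convex and piecewise linear. Let $\lambda(\chi)$ be a point where it attains its minimum on $[0,1]$, and let $\log W(\chi)$ be that minimum. Then (b) holds by definition. We claim that
\begin{equation}\label{eq:W}
W(\chi)\le\Delta\sum_{f\in\cA}|f(\chi)|^2\min\Big(1,\frac N{N(f)}\Big).
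\end{equation}

Call $f$ extremal if it attains the maximum at $\lambda=\lambda(\chi)$. If $\lambda(\chi)<1$, the right derivative there is nonnegative, so some extremal $f'$ has $N(f')\le N$. If $\lambda(\chi)>0$, the left derivative is nonpositive, so some extremal $f''$ has $N(f'')\ge N$. This already proves \eqref{eq:W} when $\lambda(\chi)$ is $0$ or $1$.

Suppose that $0<\lambda(\chi)<1$. A product $\prod_bf_b$ is extremal exactly when each $f_b$ maximizes $|f_b(\chi)|^2N(f_b)^{-\lambda(\chi)}$ over $\cA_b$. So we may pass from $f'$ to $f''$ through extremal products, by changing one block at a time. Each change multiplies $N(f)$ by at most $\Delta$. Hence some extremal $f$ has $N/\Delta\le N(f)\le N$, and then $W(\chi)\le\Delta|f(\chi)|^2$. This proves \eqref{eq:W}.

Finally $\|f\|_1^2\le N(f)$, so Proposition \ref{prop:orth} and \eqref{eq:parseval} give $\E_X|f|^2\ll1+N(f)/N$. Averaging \eqref{eq:W} yields $\E_XW\ll\Delta|\cA|$, which is (c).
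\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
Fix any $\eta>0$ such that $\cH<1-\Theta-3\eta$ on $\cK$. By \eqref{eq:dini} we can fix $\lambda_0\in(0,\frac12]$ such that $\cD_{\lambda_0}\le\lambda_0(1-\Theta-3\eta)$ on $\cK$. Put
\[
\delta=1-\Theta-\eta,\qquad N=X^\delta,\qquad\rho=\eta\lambda_0 .
\]
Let $\cZ_1$ be a maximal $(\log X)^{-A-1}$-separated subset of $Y\cK$. Apply Lemma \ref{lem:key} to the union $\cZ$ of $\cZ_1$ and the integers of modulus at most $(\log X)^2$. With $y_1$ as in Lemma \ref{lem:short}, let $V=\sum_{y<p\le y_1}s_p$, and let $\cT$ be the event $|V|\le(\log_2X)^{-2}$. Define
\begin{equation}\label{eq:G}
\cG_0=\{\chi:\lambda(\chi)\le\lambda_0\},\qquad\cG=\cG_0\cap\cT.
\end{equation}

\emph{The primes up to $y$.} Let $z\in\cZ_1$, $r=\re z$ and $M=M(r)$. Lemma \ref{lem:key}(a) and Lemma \ref{lem:norms}, at $\lambda=0$ and at $\lambda=\lambda_0$, give
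\begin{equation}\label{eq:coef}
|c_z(f)|^2\le MX^{o(1)}\min\Big(1,\Big(\frac{NX^{-2\eta}}{N(f)}\Big)^{\lambda_0}\Big).
\end{equation}
Let $F^\flat$ be the part of $\sum c_z(f)f$ with $N(f)\le NX^{-\eta}$. Since $|\cA|=X^{o(1)}$, we deduce that
\begin{equation}\label{eq:flat}
\|F^\flat\|_2^2\le MX^{o(1)},\qquad\|F^\flat\|_1^2\le MNX^{-\eta+o(1)},\qquad\|F_z-F^\flat\|_2^2\le MX^{-\rho+o(1)}.
\end{equation}

If $\chi\in\cG_0$ and $N(f)>NX^{-\eta}$, then Lemma \ref{lem:key}(b) gives
\[
|f(\chi)|^2\le W(\chi)\max(1,N(f)/N)^{\lambda_0}\le W(\chi)\big(N(f)X^\eta/N\big)^{\lambda_0}.
\]
If $\chi\notin\cG_0$ and $N(f)\le NX^{-\eta}$, it gives $|f(\chi)|^2\le W(\chi)X^{-\rho}$. In both cases $|c_z(f)f(\chi)|^2\le MW(\chi)X^{-\rho+o(1)}$ by \eqref{eq:coef}. These are exactly the terms that occur in $\one_{\cG_0}F_z-F^\flat$, so Lemma \ref{lem:key}(c) yields
\begin{equation}\label{eq:approx}
\E_X\big|\one_{\cG_0}F_z-F^\flat\big|^2\le MX^{-\rho+o(1)}.
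\end{equation}

Let $Q$ be a multiplier. By Proposition \ref{prop:orth} and \eqref{eq:flat}, the averages of $(F^\flat)^2Q$ and $|F^\flat|^2Q$ over the family agree with their expectations up to $O(MX^{-\eta+o(1)})$. In particular $\E_X|F^\flat|^2\le MX^{o(1)}$. We now apply Cauchy--Schwarz, using \eqref{eq:approx} in the family and \eqref{eq:parseval}, \eqref{eq:flat} in the model. This gives
\begin{equation}\label{eq:head}
\E_X\big[\one_{\cG_0}F_z^2Q\big]=\E[F_z^2]\,\E[Q]+O(MX^{-\rho/3}),
\end{equation}
and the same formula with $|F_z|^2$ in place of $F_z^2$.

\emph{The primes above $y$.} By finite Fourier expansion, $s_p$ is a combination of $\chi(p),\dots,\chi(p^\ell)$ with coefficients $O(1/p)$. So the coefficients of $V$ have absolute sum $O(1)$. It follows that
\[
U=\big(V(\log_2X)^2\big)^{2k}\qquad\text{and}\qquad Q_z=\sum_{j=0}^k\frac{(zV)^j}{j!}
\]
have coefficients with absolute sum at most $\exp(O(k\log_3X))$, and are multipliers. In the model, $V$ is a sum of independent terms of size $O(1/p)$, and $\E V\ll1/y$. Hoeffding's inequality gives $\E V^{2k}\le(O(k/y))^k$, whence $\E U\le X^{-1+o(1)}$. Since $U\ge0$ everywhere and $U\ge1$ outside $\cT$, we obtain from Proposition \ref{prop:orth} and \eqref{eq:head}
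\begin{equation}\label{eq:tail}
\PP(\cT^c)\le X^{-1+o(1)},\qquad\PP_X(\cT^c)\ll X^{-\delta},\qquad
\E_X\big[\one_{\cG_0\setminus\cT}|F_z|^2\big]\ll MX^{-\rho/3}.
\end{equation}

On $\cT$ we have $|zV|=o(k)$, so $Q_z=e^{zV}(1+O(e^{-k}))$ there. By \eqref{eq:largep} we have $\E e^{2rV}=X^{o(1)}$. Cauchy--Schwarz and \eqref{eq:tail} then give
\[
\E Q_z=\E e^{zV}+O\big(e^{-k}\E e^{rV}+X^{-1/3}\big).
\]
Put $S_1=\sum_{p\le y_1}s_p$, so that $e^{zS_1}=F_z^2e^{zV}$. By \eqref{eq:largep},
\begin{equation}\label{eq:M1}
M(z')=\E e^{z'S_1}\,\big(1+O((\log X)^{-A})\big)\qquad(|z'|\ll Y).
\end{equation}
Take $Q=Q_z$ in \eqref{eq:head}, and remove $\cG_0\setminus\cT$ by \eqref{eq:tail}. We find
\[
\E_X\big[\one_\cG F_z^2Q_z\big]=\E e^{zS_1}+O(e^{-k}M).
\]
The same argument applied to $|F_z|^2Q_r$ shows that $\E_X[\one_\cG e^{rS_1}]\ll M$. We may therefore replace $Q_z$ by $e^{zV}$, obtaining
\[
\E_X\big[\one_\cG e^{zS_1}\big]=\E e^{zS_1}+O(e^{-k}M).
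\]
Since $|S_1|\ll\log_3X$, moving $z$ by at most $(\log X)^{-A-1}$ changes $e^{zS_1}$ by a factor $1+O((\log X)^{-A})$. The moment formula for all $z\in Y\cK$ now follows from Lemma \ref{lem:short} and \eqref{eq:M1}.

\emph{The exceptional set.} Parts (a) and (b) of Lemma \ref{lem:key}, with $\lambda=\lambda(\chi)$, give
\begin{equation}\label{eq:pointwise}
|F_z(\chi)|^2\le W(\chi)\,X^{-\delta\lambda(\chi)+o(1)}\,\|F_z\|^2_{2/(1+\lambda(\chi))}\qquad(z\in\cZ).
\end{equation}
At $z=0$ this shows that $W\ge X^{\delta\lambda_0-o(1)}$ outside $\cG_0$. By Markov's inequality and \eqref{eq:tail}, $\PP_X(\chi\notin\cG)\le X^{-\delta\lambda_0+o(1)}$.
\end{proof}

\section{Working with the random model}\label{sec:model}

This section is a saddle-point analysis of the kind carried out in \cite[\S3]{GS} and \cite[\S4]{DDLL}. Here and in Section \ref{sec:extreme} we fix a sign and drop it from $a_\pm$, $C_\pm$, $P^\pm$ and so on. Put $b_+=2\gamma$, $b_-=a_-\gamma-2\log C_\ell$, and
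\[
S=\pm2\log|L(1,\cdot)|,\qquad u=a\log T+b,\qquad\cL(r)=\log\E e^{rS}=\log M(\pm r).
\]
Then $P(T)=\PP(S>u)$ and $P_X(T)=\PP_X(S>u)$.

Let $m_p$ be the largest value of $\pm s_p$. It is $-2\log(1-1/p)$ for the plus sign and $\log(1+a_-/p+1/p^2)$ for the minus sign. It is taken with probability $\gg1$, and all other values are smaller by $\gg1/p$.

\begin{prop}\label{prop:L}
For large $r$,
\[
\cL(r)=r(a\log_2r+b)+\frac{a(C-1)r}{\log r}+O\Big(\frac r{(\log r)^2}\Big).
\]
\end{prop}

\begin{proof}
For $p\le r^{2/3}$ we use $\log\E e^{\pm rs_p}=rm_p+O(1)$. For $p>r^{2/3}$ we use $s_p=2\re\X(p)/p+O(p^{-2})$ and $1-\alpha_p\ll1/p$ to get
\[
\log\E e^{\pm rs_p}=\log\Big(\frac1\ell\sum_{\xi\in\mu_\ell}e^{\pm2(r/p)\re\xi}\Big)+O\Big(\frac r{p^2}\Big).
\]
The function $g$ of \eqref{eq:C} satisfies $g(t)\ll\min(1,t^2)$, and $m_p=a/p+O(p^{-2})$. Hence
\[
\cL(r)=r\sum_{p\le r}m_p+\sum_pg(r/p)+O(r^{2/3}).
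\]
For $t\neq1$ we have $g'(t)\ll te^{-ct}$ with some $c>0$. By the prime number theorem and partial summation, the first sum is $a\log_2r+b+O((\log r)^{-2})$, and the second is
\[
\frac r{\log r}\int_0^\infty g(t)\frac{dt}{t^2}+O\Big(\frac r{(\log r)^2}\Big).\qedhere
\]
\end{proof}

For $r\ge0$ let $\nu_r$ be the law of $S$ under the tilted measure $e^{rS-\cL(r)}\,d\PP$. Its mean is $\cL'(r)$ and its variance is $\sigma_r^2=\cL''(r)$.

\begin{lem}\label{lem:local}
Each $\nu_r$ has a bounded density $h_r$. As $r\to\infty$ we have $\sigma_r^2\asymp1/(r\log r)$ and, uniformly for $x\in\R$,
\[
\sigma_rh_r\big(\cL'(r)+\sigma_rx\big)=(2\pi)^{-1/2}e^{-x^2/2}+o(1).
\]
\end{lem}

\begin{proof}
Below, $c$ denotes various positive constants. Under the tilted measure the $s_p$ are still independent, and $\pm s_p\ne m_p$ with probability $O(e^{-cr/p})$. For $j=2,3$ and large $r$, the sum of their $j$th absolute central moments is therefore
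\[
\ll\sum_pp^{-j}e^{-cr/p}\ll r^{1-j}/\log r.
\]
For $p\ge r$, each root of unity has tilted probability $\gg1$, so $s_p$ has variance $\gg p^{-2}$. This gives the order of $\sigma_r^2$. Lyapunov's theorem then shows that $(S-\cL'(r))/\sigma_r$ tends in law to a standard Gaussian.

Now let $r\ge0$, $t\in\R$ and $R=2+r+|t|$. When $p$ exceeds a large multiple of $R$, the tilted characteristic function of $s_p$ at $t$ has modulus at most $\exp(-ct^2/p^2)$. Hence
\[
|\widehat\nu_r(t)|\le\exp\big(-ct^2/(R\log R)\big).
\]
Thus $\widehat\nu_r$ is integrable, and $\nu_r$ has a bounded density. For large $r$ the same bound gives $|\widehat\nu_r(v/\sigma_r)|\le\exp(-c\min(v^2,|v|^{1/2}))$. The last assertion follows by Fourier inversion and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
For large $T$ and bounded $v$, Proposition \ref{prop:L} gives
\begin{equation}\label{eq:legendre}
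\cL(r)-ru=-\frac{ae^{T-C}}T\big((1+v)e^{-v}+O(T^{-1})\big)\qquad\text{at }r=e^{T-C-v}.
\end{equation}
The function $(1+v)e^{-v}$ has a strict maximum at $v=0$, and $\cL$ is convex. So $\cL(r)-ru$ attains its minimum at a point $\kappa$ with $\cL'(\kappa)=u$ and $\kappa\sim e^{T-C}$ as $T\to\infty$. The minimum equals $-ae^{T-C}T^{-1}(1+O(T^{-1}))$. Since $\kappa\sigma_\kappa\to\infty$, Lemma \ref{lem:local} gives
\begin{equation}\label{eq:saddle}
P(T)=e^{\cL(\kappa)-\kappa u}\int_0^\infty e^{-\kappa x}h_\kappa(u+x)\,dx\sim\frac{e^{\cL(\kappa)-\kappa u}}{\sqrt{2\pi}\,\kappa\sigma_\kappa}.
\end{equation}
As $\log(\kappa\sigma_\kappa)\ll T$, the theorem follows.
\end{proof}

We note that, uniformly for bounded $\theta$,
\begin{equation}\label{eq:theta}
P(T)=X^{-\theta+o(1)}.
\end{equation}
Indeed, if $e^T\le\log X/\log_2X$, then $\theta=o(1)$ and $P(T)=X^{o(1)}$. Otherwise $T\sim\log_2X$, and Theorem \ref{thm:model} applies directly.

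\section{Distribution of the extreme values of $|L(1,\chi)|$}\label{sec:extreme}

The exceptional set of Theorem \ref{thm:moments} may be much larger than the tail that we wish to measure. We therefore need to bound their intersection. We keep the notation $\eta$, $\delta$, $\lambda_0$, $W$, $\cT$, $\cG$ from the proof of that theorem, with $A=3$.

\begin{prop}\label{prop:exc}
Suppose that $\theta\ll1$. Every $\chi\in\cT$ with $S(\chi)>u$ satisfies
\[
W(\chi)\ge X^{\delta\lambda+\theta e^{-D(\lambda)}-o(1)},\qquad\text{where }\lambda=\lambda(\chi).
\]
\end{prop}

\begin{proof}
It suffices to prove this with an arbitrary fixed loss $\epsilon_1>0$ in the exponent. Write $D=D(\lambda)$. If $\theta e^{-D}\le\epsilon_1$, we use \eqref{eq:pointwise} with $z=0$.

Otherwise $\theta\asymp1$ and $D\ll1$. Thus $T\sim\log_2X$, and $\lambda$ is bounded away from $1$. Let $r$ be an integer nearest to $e^{T-C-D}=\theta e^{-D}Y/a$, and take $z=\pm r\in\cZ$. Since $\chi\in\cT$, we have $rV=o(\log X)$, so Lemma \ref{lem:short} gives $|F_z(\chi)|^2\ge e^{ru}X^{-o(1)}$. By \eqref{eq:legendre} and the homogeneity of $\cD_\lambda$,
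\[
M(z)e^{-ru}=X^{-\theta(1+D)e^{-D}+o(1)},\qquad\cD_\lambda(z/Y)=\theta De^{-D}+o(1).
\]
Lemma \ref{lem:norms} now gives $\|F_z\|_{2/(1+\lambda)}^2\le e^{ru}X^{-\theta e^{-D}+o(1)}$. We conclude by \eqref{eq:pointwise}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For (iii), take $\cK=\{0\}$, so that $\eta$ may be arbitrarily small. Proposition \ref{prop:exc}, Markov's inequality for $W$, and \eqref{eq:tail} give
\[
P_X(T)\le X^{-I+\eta+o(1)}+O(X^{-\delta}).
\]
The choice $\lambda=1$ shows that $I\le1-\Theta=\delta+\eta$, and (iii) follows.

For (i) and (ii) we may assume that $H\theta\le1-\Theta-\epsilon$, because $H\le\Lambda$. Define $x_0$ by $aHx_0=1-\Theta-\epsilon/2$. By the homogeneity and continuity of $\cH$, there is a fixed $t_0>0$ such that Theorem \ref{thm:moments} applies to
\[
\cK=\{\pm(x+it):0\le x\le x_0,\ |t|\le t_0\}.
\]
We take $\eta\le\epsilon/2$. Let $T_0$ be a large constant. Since $\kappa/Y\sim\theta/a$ as $T\to\infty$, we have $\kappa\le x_0Y$ for $T\ge T_0$. Put $r=\kappa$ if $T\ge T_0$, and $r=0$ otherwise.

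We compare the tilted distributions, as in \cite{DW}, where the use of Esseen's inequality for this purpose is credited to Mine. That inequality \cite[\S XVI.3]{Fel} says that if $\nu,\nu'$ are probability measures on $\R$ and $\nu$ has a bounded density $h$, then for every interval $\mathcal I$ and every $R>0$,
\[
\nu'(\mathcal I)-\nu(\mathcal I)\ll\frac{\sup h}R+\int_{-R}^R\frac{|\widehat{\nu'}(t)-\widehat\nu(t)|}{|t|}\,dt.
\]
Define $\nu^X(\mathcal I)=e^{-\cL(r)}\E_X[\one_\cG\,e^{rS}\one_{S\in\mathcal I}]$. By Theorem \ref{thm:moments} its total mass is $1+O((\log X)^{-3})$. After normalization, its characteristic function differs from $\widehat\nu_r(t)$ by $O((\log X)^{-3})$ for $|t|\le t_0Y$. The difference is also $O(|t|\log X)$, since both measures have first absolute moment $O(\log X)$. Taking $R=t_0Y$ and using Lemma \ref{lem:local}, we get
\begin{equation}\label{eq:esseen}
\nu^X(\mathcal I)=\nu_r(\mathcal I)+O\Big(\frac1{\sigma_rY}\Big)\qquad\text{for all intervals }\mathcal I.
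\end{equation}

If $T<T_0$, this gives $P_X(T)=P(T)+O(1/Y)$. Since $P(T)\ge P(T_0)>0$ and $\theta\asymp1/Y$, both (i) and (ii) hold in this case.

Now let $T\ge T_0$. We have
\[
\PP_X(\chi\in\cG,\ S>u)=e^{\cL(\kappa)-\kappa u}\int_0^\infty\kappa e^{-\kappa x}\,\nu^X\big((u,u+x]\big)\,dx,
\]
and $P(T)$ is given by the same formula with $\nu_\kappa$ in place of $\nu^X$. By \eqref{eq:esseen} and \eqref{eq:saddle},
\begin{equation}\label{eq:good}
\PP_X(\chi\in\cG,\ S>u)=P(T)\big(1+O(\kappa/Y)\big)=P(T)(1+O(\theta)).
\end{equation}

For the lower bound, let $J$ be a large constant, and take $T_0$ so large that $J/\kappa\le\sigma_\kappa$. Lemma \ref{lem:local} gives $\nu_\kappa((u,u+J/\kappa])\ge J/(5\kappa\sigma_\kappa)$. Since $\kappa\le x_0Y$, the error in \eqref{eq:esseen} is $O(1/(\kappa\sigma_\kappa))$, with a constant independent of $J$ and $T_0$. For $J$ large enough we obtain $\nu^X((u,u+J/\kappa])\ge1/(\kappa\sigma_\kappa)$. Hence
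\[
P_X(T)\ge e^{-J}\,\frac{e^{\cL(\kappa)-\kappa u}}{\kappa\sigma_\kappa}\gg P(T),
\]
which proves (ii).

Finally suppose that $\Lambda\theta\le1-\Theta-\epsilon$, so that $\delta-\Lambda\theta\ge\epsilon/2$. By \eqref{eq:Lambda} we have $e^{-D(\lambda)}\ge1-\Lambda\lambda$. For $\lambda_0\le\lambda\le1$ it follows that
\[
\delta\lambda+\theta e^{-D(\lambda)}\ge\theta+\lambda(\delta-\Lambda\theta)\ge\theta+\lambda_0\epsilon/2.
\]
The case $\lambda=1$ gives the same lower bound for $\delta$. A character outside $\cG$ either lies outside $\cT$ or has $\lambda(\chi)>\lambda_0$. So \eqref{eq:tail}, Proposition \ref{prop:exc} and Markov's inequality give
\[
\PP_X(\chi\notin\cG,\ S>u)\le X^{-\theta-\lambda_0\epsilon/2+o(1)}.
\]
By \eqref{eq:theta} this is $O(P(T)/Y)$, and hence $O(\theta P(T))$. Together with \eqref{eq:good} and (ii), it proves (i).
\end{proof}

\section{Making the range explicit for cubic characters}\label{sec:cubic}

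It remains to bound the constants \eqref{eq:Lambda} when $\ell=3$. We give bounds that can be checked by hand.

\begin{lem}\label{lem:Lambda}
For $\ell=3$ we have $\Lambda_+<2$ and $\Lambda_-<3$.
\end{lem}

\begin{proof}
Put $n_+=2$ and $n_-=3$. The function $(1-e^{-D_\pm(\lambda)})/\lambda$ extends continuously to $[0,1]$, with value $H_\pm$ at $0$. It is less than $n_\pm$ for $\lambda\ge1/n_\pm$, since $D_\pm(1/n_\pm)$ is finite. So it suffices to prove that
\begin{equation}\label{eq:goal}
H_\pm<n_\pm\qquad\text{and}\qquad D_\pm(\lambda)<-\log(1-n_\pm\lambda)\quad(0<\lambda<1/n_\pm).
\end{equation}
Let $q=2/(1+\lambda)$ and $v=2-q\in(0,1)$, so that $\lambda=v/(2-v)$. Then
\begin{equation}\label{eq:target}
-\log(1-n\lambda)=\sum_{j\ge1}\frac{(n+1)^j-1}{j2^j}\,v^j.
\end{equation}
For $n=2$ the coefficients are $1$, $1$, and then at least $\frac{13}{12}$. For $n=3$ they are $\frac32$, $\frac{15}8$, and then at least $\frac{21}8$.

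We have $\beta_1(w)=\beta_2(w)=(e^w-e^{-w/2})/3$ and $\beta_3(w)=(e^w+2e^{-w/2})/3$. For $t>0$ let $x=|\beta_1(\pm t)|/\beta_3(\pm t)$. As $t$ increases, $x$ increases from $0$ to $x_\pm$, where $x_+=1$ and $x_-=\frac12$. For the two signs respectively,
\[
t=\frac23\log\frac{1+2x}{1-x}\qquad\text{and}\qquad t=\frac23\log\frac{1+x}{1-2x}.
\]
The inequality $\log Z\ge2(Z-1)/(Z+1)$, valid for $Z\ge1$, gives $t\ge4x/(2\pm x)$. Moreover $E_\lambda(\pm t)=\frac2q\log(1+2x^q)-\log(1+2x^2)$, so that
\[
0\le\frac{dE_\lambda}{dx}=\frac{4x(x^{-v}-1)}{(1+2x^q)(1+2x^2)}\le\frac{4x(x^{-v}-1)}{(1+2x^2)^2}.
\]
Integration by parts gives $\cD_\lambda(\pm1)=\int t^{-1}\,dE_\lambda$. Since $a_+=2$ and $a_-=1$, we obtain
\[
D_\pm(\lambda)\le\int_0^{x_\pm}(x^{-v}-1)G_\pm(x)\,dx=\sum_{j\ge1}d_j^\pm v^j,
\]
where
\[
G_+(x)=\frac{1+x/2}{(1+2x^2)^2},\qquad G_-(x)=\frac{2-x}{(1+2x^2)^2},\qquad
d_j^\pm=\frac1{j!}\int_0^{x_\pm}\Big(\log\frac1x\Big)^jG_\pm(x)\,dx.
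\]
Letting $\lambda\to0$ shows that $H_\pm\le2d_1^\pm$.

For the plus sign, $G_+(x)\le(1+x/2)/(1+4x^2)\le1.02$. Hence $d_j^+\le1.02<\frac{13}{12}$ for all $j$. Also $G_+\le\frac23$ on $[\frac12,1]$, so
\[
d_1^+\le1.02-\Big(1.02-\frac23\Big)\frac{1-\log2}2<0.97.
\]
As $0.97v+1.02v^2<v+v^2$, comparison with \eqref{eq:target} proves \eqref{eq:goal}.

For the minus sign, $G_-(x)\le(2-x)(1-2x^2)\le2-x-3x^2$ on $[0,\frac12]$. Hence $d_j^-\le2$ for all $j$. With $L=\log2$,
\begin{align*}
d_1^-&\le(L+1)-\tfrac18\big(L+\tfrac12\big)-\tfrac18\big(L+\tfrac13\big)<1.42,\\
d_2^-&\le\tfrac12\big(L^2+2L+2\big)-\tfrac1{16}\big(L^2+L+\tfrac12\big)<1.83.
\end{align*}
Each $d_j^-$ is thus smaller than the corresponding coefficient in \eqref{eq:target}, and \eqref{eq:goal} follows again.
\end{proof}

\begin{proof}[Proofs of Theorem \ref{thm:cubic} and Corollary \ref{cor:count}]
By \eqref{eq:theta} and the monotonicity of $P^\pm$, the condition $P^\pm(T)\ge X^{-(1-\Theta)/n_\pm}$ implies that $\theta\le(1-\Theta)/n_\pm+o(1)$. By Lemma \ref{lem:Lambda}, Theorem \ref{thm:general}(i) applies with some fixed $\epsilon>0$. Taking $T=\tau$ and $T=\tau^2$ gives the estimates of Theorem \ref{thm:cubic}.

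At $T=\log_2X+\log_3X+c$ we have $\theta=a_\pm e^{c-C_\pm}$. By \eqref{eq:theta}, the two ranges therefore contain every fixed
\[
c<C_{\max}+\log\frac{1-\Theta}4,\qquad\text{respectively}\qquad c<C_{\min}+\log\frac{1-\Theta}3.
\]
These bounds are $-2.478\ldots$ and $-1.773\ldots$ for $\Theta=\frac78$, and they are $-1.092\ldots$ and $-0.387\ldots$ for $\Theta=\frac12$. This gives the stated values of $c_1$ and $c_2$. The corollary follows from \eqref{eq:theta} and $|\cF_3(X)|\asymp X$.
\end{proof}

\end{document}
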